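# Structure constants of the equivariant K-theory of flag varieties. A short proof of Willems' formula by interpolation

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Preliminaries and notation. 3. The operator $R_M$. 4. Equivariant K-theory of flag varieties. 5. Two complements. 6. Examples.

**Abstract.** We give a short elementary proof of Willems' formula for the structure constants of the equivariant K-theory of a Kac–Moody flag variety. Each step of his recursion satisfies the two-term identity that defines a Demazure operator, and the formula follows by comparing the two identities. The same observation identifies his formula, term by term, with one of Goldin and Knutson.

**Résumé.** La formule de Willems pour les constantes de structure en K-théorie équivariante est démontrée ici par un argument élémentaire : chaque étape de sa récurrence vérifie l'identité qui définit un opérateur de Demazure. Cette remarque permet aussi de l'identifier, terme à terme, à une formule de Goldin et Knutson.

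## 1. Introduction

Let $G$ be a Kac–Moody group, with Borel subgroup $B$, maximal compact torus $T\subset B$ and Weyl group $W$. Kostant and Kumar [KK] gave a basis $\{\hat\psi^w\}_{w\in W}$ of the equivariant K-theory $K_T(G/B)$ over the representation ring $R[T]$. Its structure constants are defined by
$$\hat\psi^u\hat\psi^v=\sum_{w\in W}q_{u,v}^w\,\hat\psi^w .$$
Willems [W2, Théorème 7.9] proved that
$$q_{u,v}^w=*R_M(P_uP_v).$$
Here $M$ is a reduced word for $w$, the polynomials $P_u$ and $P_v$ are sums over subwords of $M$, the operator $R_M$ is given by a recursion without denominators, and $*e^\lambda=e^{-\lambda}$. The aim of this article is to prove this theorem directly from the definition of the basis.

Willems' proof is geometric. He constructs a basis and a presentation of the K-theory of a Bott tower, and shows by the localization formula that the basis is dual to the cell closures. He then transfers these results to Bott–Samelson varieties by an equivariant diffeomorphism and computes the pull-back of $\hat\psi^u$. This method goes back to Duan's work in cohomology [D1]; Duan also applied it to ordinary K-theory [D2].

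Goldin and Knutson [GK] obtained another formula, again from Bott–Samelson varieties. Goldin and Zhong [GZ] proved that formula algebraically for finite root systems, within a general treatment of oriented cohomology. They use the coproduct of the formal affine Demazure algebra and an iterated Leibniz rule. Berenstein and Richmond [BR] had used the nil-Hecke coproduct in cohomology. These algebraic arguments lead to other expressions than $R_M(P_uP_v)$.

Our proof compares two identities:
$$f(ys_\alpha)=e^{y\alpha}f(y)+(1-e^{y\alpha})(D_\alpha f)(y),$$
$$P(M_k,1-M_k)=M_k\,P(1,0)+(1-M_k)\,\partial_kP .$$
The first defines the Demazure operator $D_\alpha$. The second describes one step $\partial_k$ of $R_M$, and amounts to summing a geometric progression. A substitution of characters for the variables turns the second into the first. Since substitution respects products, no Leibniz rule or coproduct is needed. Nor do we need an auxiliary variety, the localization formula, or a basis or presentation of an auxiliary K-ring.

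Several ingredients come from earlier work.

- The substitutions are, up to $*$, the restrictions to the fixed points of a Bott–Samelson variety used in [W1, W2]. Fixed points that differ in their last coordinate are already paired in the proof of [W2, Lemme 7.5].
- Lemma 4.2 is the restriction formula of Graham [Gr] and Willems [W1], the K-theoretic form of Billey's formula [Bi]. We reprove it by the standard expansion of a Weyl group element in Demazure operators; see [KK] and [GZ, §2].
- Duan writes his non-equivariant operator as a composite of one-variable steps, and gives a Taylor formula for each step [D2, Definition 4 and Remark 3].

What we add is the direct comparison of $\partial_k$ with a Demazure operator (Lemmas 3.2 and 4.3), which replaces the geometry.

Section 2 fixes notation and recalls the Kostant–Kumar basis. Section 3 defines $R_M$ and proves the second identity above. Section 4 proves the formula (Theorem 4.4), for every Kac–Moody group and for words that need not be reduced. The remaining sections are not needed for the proof. Section 5 recovers the Goldin–Knutson formula and Willems' rule for Bott towers, and Section 6 contains examples and the passage to ordinary K-theory.

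## 2. Preliminaries and notation

### 2.1. Roots and characters

The generalized Cartan matrix of $G$ is arbitrary. The Weyl group acts on the character lattice $\Lambda$ of $T$. The reflection attached to a simple root $\alpha$ is
$$s_\alpha\lambda=\lambda-\lambda(\alpha^\vee)\alpha .$$
The ring $R[T]=\bigoplus_{\lambda\in\Lambda}\mathbb Z e^\lambda$ is an integral domain. We write $Q[T]$ for its field of fractions, and $*$ for its involution $e^\lambda\mapsto e^{-\lambda}$.

### 2.2. The monoid $\underline W$

The monoid $\underline W$ has one idempotent generator $\underline s_\alpha$ for each simple root, subject to the braid relations of $W$. Reading a reduced decomposition in $\underline W$ gives a bijection $w\mapsto\underline w$ from $W$ to $\underline W$.

The *Demazure product* of a word $(\beta_1,\dots,\beta_m)$ in the simple roots is the element $w\in W$ with $\underline w=\underline s_{\beta_1}\cdots\underline s_{\beta_m}$. For a reduced word it is the ordinary product.

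### 2.3. Equivariant K-theory

For a simple root $\alpha$ and a function $f:W\to Q[T]$, put
$$(D_\alpha f)(y)=\frac{f(y)-e^{-y\alpha}f(ys_\alpha)}{1-e^{-y\alpha}} .$$
The operator $D_\alpha$ is $Q[T]$-linear. Clearing the denominator gives
$$\boxed{\,f(ys_\alpha)=e^{y\alpha}f(y)+(1-e^{y\alpha})(D_\alpha f)(y).\,}\tag{1}$$

The $T$-fixed points of $G/B$ are indexed by $W$. When $W$ is infinite, $K_T(G/B)$ means the inverse limit over finite unions of Schubert varieties. The next proposition defines the basis. It is the only result quoted in the proof of Theorem 4.4.

**Proposition 2.1** (Kostant–Kumar [KK], in the conventions of [W2]).

*(i) The $D_\alpha$ are idempotent and satisfy the braid relations. Thus $D_{\beta_1}\cdots D_{\beta_m}$ depends only on the Demazure product $w$ of $(\beta_1,\dots,\beta_m)$. It is denoted by $D_w$.*

*(ii) Restriction to the fixed points embeds $K_T(G/B)$ in the $R[T]$-algebra of functions $W\to R[T]$, with pointwise operations. The image is $\prod_{u\in W}R[T]\psi^u$, where $\psi^u(y)=0$ unless $u\le y$ in the Bruhat order, and*
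$$(D_w\psi^u)(1)=\delta_{u,w}.\tag{2}$$

The class $\hat\psi^u$ is the one that restricts to $\psi^u$.

The linear form $f\mapsto(D_wf)(1)$ involves finitely many values of $f$, and only finitely many $\psi^z$ are nonzero at any given point. We may therefore apply it term by term to $\psi^u\psi^v=\sum_zq_{u,v}^z\psi^z$. By (2),
$$q_{u,v}^w=\big(D_w(\psi^u\psi^v)\big)(1).\tag{3}$$

## 3. The operator $R_M$

### 3.1. Definitions

Fix a word $M=(\mu_1,\dots,\mu_N)$ in the simple roots, and let $\mathcal E=\{0,1\}^N$. For $0\le k\le N$ put
$$\mathcal T_k=R[T][X_1^{\pm1},\dots,X_k^{\pm1},Z_1,\dots,Z_k].$$
For $k\geq1$ define the invertible monomial
$$M_k=e^{-\mu_k}\prod_{j<k}X_j^{-\mu_k(\mu_j^\vee)}\in\mathcal T_{k-1}.$$

For $\epsilon\in\mathcal E$, let $w(\epsilon)$ be the Demazure product of the subword $(\mu_k)_{\epsilon_k=1}$. For $u\in W$, define in $\mathcal T_N$
$$S_\epsilon=\prod_{\epsilon_k=0}X_k\prod_{\epsilon_k=1}Z_k,\qquad P_u=\sum_{w(\epsilon)=u}S_\epsilon .$$

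**Definition 3.1.** Let $\partial_k:\mathcal T_k\to\mathcal T_{k-1}$ be the $\mathcal T_{k-1}$-linear map given by
$$\partial_k(X_k^rZ_k^s)=\begin{cases}M_k^r(1-M_k)^{s-1}&\text{if } s>0,\\ -(M_k+M_k^2+\dots+M_k^{r-1})&\text{if } s=0,\ r>1,\\ 0&\text{if } s=0,\ r=1,\\ 1+M_k^{-1}+\dots+M_k^{r}&\text{if } s=0,\ r\le0.\end{cases}$$
Set $R_M=\partial_1\partial_2\cdots\partial_N:\mathcal T_N\to R[T]$.

This is the operator $R_M$ of [W2, Définition 6.5]. We have only named the steps of its recursion.

### 3.2. An interpolation identity

For $P\in\mathcal T_k$, write $P(a,b)$ for the result of substituting $X_k=a$ and $Z_k=b$.

**Lemma 3.2.** *For every $P\in\mathcal T_k$,*
$$\boxed{\,P(M_k,1-M_k)=M_k\,P(1,0)+(1-M_k)\,\partial_kP.\,}\tag{4}$$

*Proof.* Both sides are $\mathcal T_{k-1}$-linear, so take $P=X_k^rZ_k^s$. If $s>0$, both sides equal $M_k^r(1-M_k)^s$. If $s=0$, the claim is $(1-M_k)\,\partial_k(X_k^r)=M_k^r-M_k$. This is clear for $r=1$, and in the other two cases the left side telescopes. ∎

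## 4. Equivariant K-theory of flag varieties

### 4.1. Restrictions to fixed points

Each $\eta\in\mathcal E$ determines elements $y_k=y_k(\eta)$ of $W$ and characters $x_k=x_k(\eta)$, by $y_0=1$ and
$$(y_k,\,x_k)=\begin{cases}(y_{k-1},\ 1)&\text{if }\eta_k=0,\\ (y_{k-1}s_{\mu_k},\ e^{y_{k-1}\mu_k})&\text{if }\eta_k=1.\end{cases}$$
Both $y_k$ and $x_k$ depend only on $\eta_1,\dots,\eta_k$. Let $P\mapsto P[\eta]$ be the ring homomorphism $\mathcal T_N\to R[T]$ defined by
$$e^\lambda\mapsto e^{-\lambda},\qquad X_k\mapsto x_k,\qquad Z_k\mapsto1-x_k .$$

**Definition 4.1.** An element $P\in\mathcal T_k$ *represents* a function $f:W\to Q[T]$ *at level $k$* if $P[\eta]=f(y_k(\eta))$ for every $\eta\in\mathcal E$.

**Lemma 4.2.** *The polynomial $P_u$ represents $\psi^u$ at level $N$.*

*Proof.* Fix $\eta$, so that the $x_k$ are scalars, and put $A_k=x_k\,\mathrm{id}+(1-x_k)D_{\mu_k}$. Every function $f$ satisfies $f(y_k)=(A_kf)(y_{k-1})$. Indeed, this is trivial if $\eta_k=0$, and it is (1) if $\eta_k=1$. Iterating, expanding the product and using (2), we get
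$$\psi^u(y_N)=(A_1\cdots A_N\psi^u)(1)=\sum_{\epsilon\in\mathcal E}S_\epsilon[\eta]\,(D_{w(\epsilon)}\psi^u)(1)=P_u[\eta].\qquad∎$$

### 4.2. Link with the Demazure operators

**Lemma 4.3.** *If $P$ represents $f$ at level $k\ge1$, then $\partial_kP$ represents $D_{\mu_k}f$ at level $k-1$.*

*Proof.* Fix $\eta$ and put $y=y_{k-1}(\eta)$. For either value of $\eta_j$, the formula for a simple reflection gives $e^{y_j\mu_k}=e^{y_{j-1}\mu_k}\,x_j^{-\mu_k(\mu_j^\vee)}$. Using this for $j=1,\dots,k-1$, we obtain
$$M_k[\eta]=e^{\mu_k}\prod_{j<k}x_j^{-\mu_k(\mu_j^\vee)}=e^{y\mu_k}.$$

Let $\eta^0$ and $\eta^1$ be obtained from $\eta$ by setting its $k$-th coordinate to $0$ and to $1$. They have the same $x_1,\dots,x_{k-1}$ as $\eta$, while $x_k(\eta^0)=1$ and $x_k(\eta^1)=M_k[\eta]$. Hence
$$P(1,0)[\eta]=P[\eta^0]=f(y),\qquad P(M_k,1-M_k)[\eta]=P[\eta^1]=f(ys_{\mu_k}).$$
So (4), evaluated at $\eta$, reads
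$$f(ys_{\mu_k})=e^{y\mu_k}f(y)+(1-e^{y\mu_k})\,(\partial_kP)[\eta].$$
Since $e^{y\mu_k}\neq1$, comparison with (1) gives $(\partial_kP)[\eta]=(D_{\mu_k}f)(y)$. ∎

### 4.3. Multiplicative structure

**Theorem 4.4** (Willems' formula). *Let $M$ be a reduced word for $w\in W$, or more generally any word with Demazure product $w$. For all $u,v\in W$,*
$$\boxed{\,q_{u,v}^w=*R_M\Big(\Big(\sum_{w(\epsilon)=u}S_\epsilon\Big)\Big(\sum_{w(\epsilon')=v}S_{\epsilon'}\Big)\Big).\,}$$

*Proof.* The maps $P\mapsto P[\eta]$ are multiplicative, so by Lemma 4.2 the product $P_uP_v$ represents $\psi^u\psi^v$ at level $N$. Apply Lemma 4.3 for $k=N,\dots,1$. It follows that $R_M(P_uP_v)$ represents
$$D_{\mu_1}\cdots D_{\mu_N}(\psi^u\psi^v)=D_w(\psi^u\psi^v)$$
at level $0$. This means that $*R_M(P_uP_v)=\big(D_w(\psi^u\psi^v)\big)(1)$, which is $q_{u,v}^w$ by (3). ∎

**Remark 4.5.** The number of factors plays no role. The coefficient of $\hat\psi^w$ in $\hat\psi^{u_1}\cdots\hat\psi^{u_m}$ is $*R_M(P_{u_1}\cdots P_{u_m})$.

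## 5. Two complements

Both results of this section are further consequences of (4).

### 5.1. The Goldin–Knutson formula

For $p\in R[T]$ put $d_\alpha p=(p-e^{-\alpha}s_\alpha p)/(1-e^{-\alpha})$. This is an $s_\alpha$-invariant element of $R[T]$. Define operators on $R[T]$ by
$$B_{k,0}=-e^{-\mu_k}d_{\mu_k},\qquad B_{k,1}=e^{-\mu_k}s_{\mu_k},\qquad B_{k,2}=(1-e^{-\mu_k})s_{\mu_k}.$$

**Proposition 5.1.** *Let $\epsilon,\epsilon'\in\mathcal E$ and $n_k=\epsilon_k+\epsilon'_k\in\{0,1,2\}$. Then*
$$R_M(S_\epsilon S_{\epsilon'})=B_{1,n_1}\cdots B_{N,n_N}\cdot1 .$$

*Proof.* Let $\theta_k:R[T]\to\mathcal T_k$ be the ring homomorphism with $\theta_k(e^\lambda)=e^\lambda\prod_{j\le k}X_j^{\lambda(\mu_j^\vee)}$. Put $m=e^{-\mu_k}$, so that $M_k=\theta_{k-1}(m)$. The substitutions $X_k=1$ and $X_k=M_k$ send $\theta_k(p)$ to $\theta_{k-1}(p)$ and $\theta_{k-1}(s_{\mu_k}p)$ respectively.

For $P=X_k^{2-n}Z_k^n\,\theta_k(p)$ with $n\in\{0,1,2\}$, identity (4) therefore gives
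$$(1-M_k)\,\partial_kP=\theta_{k-1}\big(m^{2-n}(1-m)^n s_{\mu_k}p-\delta_{n,0}\,mp\big)=(1-M_k)\,\theta_{k-1}(B_{k,n}p).$$
Thus $\partial_kP=\theta_{k-1}(B_{k,n}p)$. Apply this for $k=N,\dots,1$, starting from $S_\epsilon S_{\epsilon'}=\theta_N(1)\prod_kX_k^{2-n_k}Z_k^{n_k}$. ∎

By Theorem 4.4, $*q_{u,v}^w$ is the sum of these expressions over $w(\epsilon)=u$ and $w(\epsilon')=v$. Since $s_\alpha d_\alpha=d_\alpha$, this is, summand by summand, the formula of [GK, Theorem 1] for the basis dual to the structure sheaves of the Schubert varieties.

### 5.2. Bott towers

Let $U=(S^1)^N$, with coordinate characters $e^{\lambda_k}$, and fix integers $c_{j,k}$ for $j<k$. The associated Bott tower starts from a point $Y_0$ and continues with
$$Y_k=\mathbb P(\mathbf 1\oplus\mathbf L_k)\longrightarrow Y_{k-1},\qquad \mathbf L_k=e^{-\lambda_k}\otimes\bigotimes_{j<k}\mathbf E_j^{-c_{j,k}} .$$
Here $\mathbf E_j$ denotes the tautological line bundle of $Y_j$ and its pull-backs.

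The equivariant projective bundle theorem [Se] says that $K_U(Y_k)$ is free over $K_U(Y_{k-1})$ on $1$ and $\mathbf E_k$, and that $(\mathbf E_k-1)(\mathbf E_k-\mathbf L_k)=0$.

In Section 3, replace $R[T]$ by $R[U]$ and $M_k$ by $L_k=e^{-\lambda_k}\prod_{j<k}X_j^{-c_{j,k}}$. Lemma 3.2 and its proof are unchanged. Write $\partial_k^1=\partial_k$ and $\partial_k^0P=P(1,0)$. Let $\langle P\rangle\in K_U(Y_N)$ be the value of $P$ at $X_k=\mathbf E_k$ and $Z_k=1-\mathbf E_k$ for all $k$.

**Proposition 5.2.** *The classes $\langle S_\epsilon\rangle$ form an $R[U]$-basis of $K_U(Y_N)$. For every $P\in\mathcal T_N$,*
$$\langle P\rangle=\sum_{\epsilon\in\mathcal E}\big(\partial_1^{\epsilon_1}\cdots\partial_N^{\epsilon_N}P\big)\,\langle S_\epsilon\rangle .$$

*Proof.* The first claim holds because $\mathbf E_k$ and $1-\mathbf E_k$ form a basis at each stage. For $P\in\mathcal T_k$, consider
$$P(X_k,1-X_k)-X_k\,\partial_k^0P-(1-X_k)\,\partial_k^1P$$
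as a Laurent polynomial in $X_k$ over the domain $\mathcal T_{k-1}$. It vanishes at $1$, and by (4) it vanishes at the unit $L_k\ne1$. It is therefore divisible by $(X_k-1)(X_k-L_k)$. Hence
$$\langle P\rangle=\mathbf E_k\langle\partial_k^0P\rangle+(1-\mathbf E_k)\langle\partial_k^1P\rangle .$$
Iterating from $k=N$ down to $k=1$ gives the formula. ∎

The composite $\partial_1^{\epsilon_1}\cdots\partial_N^{\epsilon_N}$ is Willems' operator $R^\epsilon$. He postpones the substitutions $\partial_k^0$ to the end, which changes nothing because $L_1,\dots,L_{k-1}$ involve neither $X_k$ nor $Z_k$. Taking $P=S_{\epsilon'}S_{\epsilon''}$ recovers the structure constants of [W2, Corollaire 5.14].

## 6. Examples

### 6.1. The case $SL(3,\mathbb C)$

We follow the proof of Theorem 4.4 for $M=(\alpha_1,\alpha_2)$ and $u=v=s_1$. Here $M_1=e^{-\alpha_1}$, $M_2=e^{-\alpha_2}X_1$ and $P_{s_1}=Z_1X_2$. Put $a=e^{\alpha_1}$ and $b=e^{\alpha_2}$. The polynomial $P=Z_1^2X_2^2$ represents $f=(\psi^{s_1})^2$ at level $2$:

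| $\eta$ | $y_2$ | $(x_1,x_2)$ | $P[\eta]=f(y_2)$ |
|---|---|---|---|
| $(0,0)$ | $1$ | $(1,1)$ | $0$ |
| $(0,1)$ | $s_2$ | $(1,b)$ | $0$ |
| $(1,0)$ | $s_1$ | $(a,1)$ | $(1-a)^2$ |
| $(1,1)$ | $s_1s_2$ | $(a,ab)$ | $a^2b^2(1-a)^2$ |

By (1), the function $D_{\alpha_2}f$ takes the values $0$ at $1$ and $-ab(1-a)^2$ at $s_1$. These are also the two evaluations of $\partial_2P=-e^{-\alpha_2}X_1Z_1^2$. One more step gives
$$q_{s_1,s_1}^{s_1s_2}=*\partial_1\partial_2P=-e^{\alpha_1+\alpha_2}(1-e^{\alpha_1}),$$
in agreement with [W2, §8.1].

### 6.2. A non-reduced word

For $M=(\alpha,\alpha)$ we have $M_2=e^{-\alpha}X_1^{-2}$. Hence $\partial_2(X_1^2X_2^2)=-e^{-\alpha}$, and $q_{1,1}^{s_\alpha}=-e^\alpha$. The reduced word $(\alpha)$ gives the same value, since $\partial_1(X_1^2)=-e^{-\alpha}$.

### 6.3. Ordinary K-theory

Forgetting the action of $T$ is a ring homomorphism that sends every $e^\lambda$ to $1$. It sends the $\hat\psi^w$ to a basis of $K(G/B)$, with infinite sums allowed when $W$ is infinite [KK]. The structure constants of this basis are thus given by Theorem 4.4, with $*$ omitted and $M_k$ replaced by $\prod_{j<k}X_j^{-\mu_k(\mu_j^\vee)}$. This is [W2, Théorème 8.3].
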